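\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\spann}{span}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qu}{\mathbb{H}}
\newcommand{\Ca}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
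\newcommand{\eS}{\mathrm{S}}
\newcommand{\FF}{\mathrm{F}_4^*}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The Hopf map and polar actions]{The octonionic Hopf map and polar
actions on the Cayley hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the classification of polar actions on the Cayley
hyperbolic plane which preserve a proper totally geodesic subspace. The result
is due to Kollross, except that his list omits one action, that of
$\mathrm{Spin}(7)\ltimes\mathbb{R}^7$, which we add. The proof uses the spin
representation of $\mathrm{Spin}(9)$ in place of a model of the exceptional
Lie algebra, and it does not depend on the classification of polar
representations or of polar actions on the Cayley projective plane.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

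A closed group of isometries of a complete Riemannian manifold acts
\emph{polarly} if some connected complete embedded submanifold, called a
\emph{section}, intersects every orbit and is perpendicular to the orbits at
each of its points. We consider such actions on the Cayley hyperbolic plane
\[
M=\Ca\HH^2=\FF/\Spin(9).
\]
Totally geodesic subspaces are understood to be connected and complete. Up to
congruence, the proper ones in~$M$ are a point, the real hyperbolic spaces
$\HH^1\subset\dots\subset\HH^8$, and the planes
$\R\HH^2\subset\CC\HH^2\subset\Qu\HH^2$. For a closed subset $Y\subseteq M$,
let $N(Y)_0$ be the identity component of $N(Y)=\{g\in\FF\colon gY=Y\}$. We
prove the following.

\begin{theorem}\label{th:main}
Suppose that a closed connected subgroup $H\neq\{1\}$ of $\FF$ acts polarly
on~$M$ and preserves a totally geodesic subspace $P\neq M$. Then exactly one
of the following holds.
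\begin{enumerate}
\item $H$ fixes a point and is conjugate to
\begin{equation}\label{eq:fixpt}
\Spin(9),\quad \Spin(8),\quad \Spin(7)\cdot\SO(2),\quad\text{or}\quad
\Spin(6)\cdot\Spin(3).
\end{equation}
\item $H$ has the same orbits as $N(Q)_0$, where $Q\subseteq P$ is totally
geodesic, of positive dimension, and not congruent to $\HH^3$ or~$\HH^4$.
\item $P$ is congruent to $\HH^8$, and $H$ has the same orbits as
$N(S)_0\cong\Spin(7)\ltimes\R^7$, where $S$ is a horosphere of~$P$.
\end{enumerate}
If $P$ is not congruent to $\HH^8$, then $H$ is transitive on~$P$, so that
$Q=P$ in~\textup{(ii)}.

Conversely, the groups~\eqref{eq:fixpt}, the groups $N(Q)_0$ for totally
geodesic $Q$ not congruent to $\HH^3$ or $\HH^4$, and the groups $N(S)_0$
in~\textup{(iii)} all act polarly on~$M$.
\end{theorem}

This is a corrected form of the main theorem of
Kollross~\cite[Theorem~1.1]{k18}, with the same hypotheses. (We refer
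throughout to the arXiv version.) That theorem does not contain case~(iii),
and it is false without it: Example~\ref{ex:horo} shows that $N(S)_0$ acts
polarly and has neither a fixed point nor any other totally geodesic orbit.
The action is lost in~\cite[\S7.1.2]{k18}, where a non-transitive polar action
on $\HH^8$ is claimed to preserve a smaller totally geodesic subspace. The
analogous action on $\CC\HH^2$ appears in the work of Berndt and
D\'{\i}az-Ramos~\cite{BD13}. For $P=\HH^8$ one also has to allow $Q\ne P$, as
$H=N(\HH^7)_0$ shows. For all other~$P$ we obtain the statement of~\cite{k18}
unchanged.

The proof in~\cite{k18} builds an explicit model of $\g f_4^*$ and then treats
the possible subspaces~$P$ in turn. It uses results on polar
representations~\cite{Da85,KP}, maximal subgroups of $\Sp(2)$, transitive
groups on real hyperbolic space, and Wu's classification~\cite{wu}. The fixed
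point case is quoted from~\cite{DK10}. The converse is obtained by
duality~\cite{k11} from the results on $\Ca\mathrm{P}^2$ in~\cite{PT99,gk16}.

We use none of these results. Instead we first show, by two short arguments,
that the cohomogeneity is at most two, and that it is one if $P$ is an orbit
of dimension eight. After this, no subgroups of $N(P)_0$ need to be
enumerated: case~(ii) follows by comparing two cohomogeneities. The fixed
point case and the converse are proved with the Hopf map $\eS^{15}\to\eS^8$.
Besides standard facts about octonions and proper and polar actions, we quote
four classical results, each stated where it is needed: Wolf's list of totally
geodesic subspaces, the transitive groups on $\eS^7$ and $\eS^8$, Cartan's
list of hypersurfaces with constant principal curvatures in real hyperbolic
space, and the existence of hyperbolic isometries in transitive groups.

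Some of the ideas have earlier sources. On the compact dual
$\Ca\mathrm{P}^2$, the bound two for the cohomogeneity is due to Podest\`a and
Thorbergsson~\cite{PT99}; for foliations see
Lytchak~\cite[Proposition~9.2]{L14} and the recent classification~\cite{DMR}.
Pulling back foliations by the Hopf map is a construction studied by
Radeschi~\cite{R14}, and the homogeneity of the resulting foliations was
examined by Gorodski and Radeschi~\cite{GR16}. Three arguments in
Section~\ref{sec:class} develop ideas of~\cite{k18}, as we indicate there.

Sections~\ref{sec:oct} and~\ref{sec:totgeod} collect what we need about
$\Spin(9)$ and about totally geodesic subspaces. The examples in
Section~\ref{sec:polar} prove the converse part of Theorem~\ref{th:main}, and
Section~\ref{sec:class} contains the classification. We end with a few
remarks.


\section{\texorpdfstring{Octonions and $\Spin(9)$}{Octonions and Spin(9)}}
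\label{sec:oct}

Choose a base point $o\in M$; we shall move it whenever this is convenient.
Let $K$ be its stabilizer, let $\g f_4^*=\g k\oplus\g p$ be the Cartan
decomposition, and identify $\g p$ with $T_oM$. We write
$X=X_{\g k}+X_{\g p}$, and $Xu=[X,u]$ for $X\in\g k$, $u\in\g p$. We use the
usual scalar product on $\g f_4^*$, for which $\ad(\g k)$ consists of
skew-symmetric and $\ad(\g p)$ of symmetric maps. Thus
\begin{equation}\label{eq:inv}
\langle X,[u,v]\rangle=-\langle Xu,v\rangle
\qquad (X\in\g k,\ u,v\in\g p).
\end{equation}
The symbol $\ominus$ denotes orthogonal complements.

The action of $K=\Spin(9)$ on $\g p$ is the spin representation. We recall its
standard description, see~\cite[Chapters~6 and~14]{harvey}. Put $\g p=\Ca^2$
and $V=\R\oplus\Ca$, and define symmetric endomorphisms $I_e$ of~$\g p$ by
\[
I_e(x,y)=(rx+wy,\ \bar wx-ry),\qquad e=(r,w)\in V.
\]
They satisfy $I_eI_f+I_fI_e=2\langle e,f\rangle\id$. The group $K$ is
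generated by the products $I_eI_f$ with $|e|=|f|=1$, and it acts on $V$ by
$I_{ke}=kI_ek^{-1}$. This identifies $\g k$ with $\so(V)=\Lambda^2V$ in such a
way that $I_eI_f$ corresponds to $2e\wedge f$ for $e\perp f$. For a subspace
$W\subseteq V$, let $\Spin(W)\subseteq K$ be the connected subgroup with Lie
algebra $\so(W)$.

The \emph{Hopf map} $\mu\colon\g p\to V$ is the $K$-equivariant map given by
\[
\langle\mu(z),e\rangle=\langle I_ez,z\rangle,\qquad\text{that is,}\qquad
\mu(x,y)=(|x|^2-|y|^2,\ 2x\bar y).
\]
It maps unit vectors to unit vectors. For a unit vector $e\in V$, the
\emph{Cayley line} $\ell_e$ is the eight-dimensional $(+1)$-eigenspace
of~$I_e$. Its orthogonal complement is $\ell_{-e}$. A unit vector $u$ lies in
$\ell_e$ if and only if $\mu(u)=e$, so it lies in exactly one Cayley line. For
such $u$, the map $f\mapsto I_fu$ is a linear isometry from $e^\perp$ onto
$\ell_{-e}$. The following lemma contains all the brackets we need.

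\begin{lemma}\label{lm:brackets}
There is a constant $c\neq0$ such that, for every unit vector $u\in\ell_e$ and
all $f,f'\in e^\perp$ with $f\perp f'$,
\begin{align}
2\langle Xu,I_fu\rangle&=\langle Xe,f\rangle\qquad(X\in\g k),\label{eq:dmu}\\
[u,I_fu]&=c\,I_eI_f,\label{eq:br1}\\
[[I_fu,I_{f'}u],u]&=2c\,I_{f'}I_fu.\label{eq:br2}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $\langle I_fku,ku\rangle=\langle ke,f\rangle$ at $k=1$
gives~\eqref{eq:dmu}. Hence, by~\eqref{eq:inv}, we have
$\langle X,[u,I_fu]\rangle=-\frac12\langle Xe,f\rangle$. Since $\g k$ is
simple, its scalar product is a multiple of the trace form of $\so(V)$. So the
last expression is a fixed non-zero multiple of $\langle X,e\wedge f\rangle$,
which proves~\eqref{eq:br1}. By the Jacobi identity and~\eqref{eq:br1}, the
left-hand side of~\eqref{eq:br2} equals
$cI_eI_{f'}I_fu-cI_eI_fI_{f'}u=2cI_{f'}I_fu$.
\end{proof}

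A \emph{real plane} is a subspace $\spann\{u,I_fu\}$, where $u\in\ell_e$ and
$f\perp e$ are unit vectors. It is a Lie triple system by~\eqref{eq:br1}. The
definition of $\mu$ gives
\begin{equation}\label{eq:circle}
\mu(\cos t\;u+\sin t\;I_fu)=\cos2t\;e+\sin2t\;f .
\end{equation}
In particular, orthogonal unit vectors in a real plane lie in orthogonal
Cayley lines.

The stabilizer $K_e=\Spin(8)$ acts on $e^\perp$, $\ell_e$, $\ell_{-e}$ by its
three inequivalent irreducible representations of dimension eight, each with
image $\SO(8)$. By triality, the stabilizer in $K_e$ of a unit vector in any
one of these spaces is a group $\Spin(7)$. It acts as $\SO(7)$ on the
complement of the vector in that space, and by the spin representation on the
other two spaces.

By the theorem of Montgomery, Samelson and Borel, see~\cite[7.13]{besse}, the
only compact connected Lie group acting effectively and transitively on
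$\eS^8$ is $\SO(9)$. On $\eS^7$ the groups are $\SO(8)$, $\Spin(7)$, $\U(4)$,
$\SU(4)$, $\Sp(2)\cdot\Sp(1)$, $\Sp(2)\cdot\U(1)$ and $\Sp(2)$.

\begin{lemma}\label{lm:spin7}
A closed connected subgroup of $\Spin(7)$ is transitive on the unit sphere of
the spin representation if and only if its Lie algebra contains $\so(W)$ for
some five-dimensional subspace $W\subset\R^7$. In particular,
$\Spin(k)\cdot\Spin(7-k)$ is transitive if and only if $k\ne3,4$.
\end{lemma}

\begin{proof}
The group $\Spin(5)=\Sp(2)$ acts on $\R^8=\Qu^2$ in the standard way, hence
transitively on~$\eS^7$. Conversely, every group in the list for $\eS^7$
contains $\Sp(2)$, and the only non-trivial irreducible real representation of
$\g{sp}(2)=\so(5)$ of dimension at most seven is~$\R^5$. For the last
assertion, note that $\so(3)\oplus\so(4)$ has smaller dimension than $\so(5)$.
\end{proof}

Finally, $\mathrm{G}_2=\Aut(\Ca)$, acting diagonally on $\Ca^2$, is a subgroup
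of~$K$. It is transitive on \emph{basic triples}, that is, on orthonormal
triples $(x,y,z)$ of imaginary octonions with $z\perp xy$. Fix a basic triple
$(i,j,l)$ and put $\CC=\spann\{1,i\}$ and $\Qu=\spann\{1,i,j,ij\}$. For
$\F=\R,\CC,\Qu$, the group $\Aut_\F$ of automorphisms fixing $\F$ pointwise is
$\mathrm{G}_2$, $\SU(3)$, $\Sp(1)$, respectively. In particular, it is
connected.


\section{Totally geodesic subspaces}\label{sec:totgeod}

The Cayley line $\ell_e$ is the fixed space of the kernel of
$K_e\to\SO(\ell_e)$, and $\F^2\subset\Ca^2$ is the fixed space of $\Aut_\F$.
So both are Lie triple systems. The first has constant curvature, and the
second lies in no Cayley line. In these terms, Wolf's
classification~\cite{Wo63}, see also~\cite[Proposition~3.1]{Ch73}, reads as
follows.

\begin{proposition}[Wolf]\label{prop:wolf}
A Lie triple system $T\subsetneq\g p$ is either a subspace of a Cayley line,
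or it is $K$-conjugate to $\F^2$ with $\F\in\{\R,\CC,\Qu\}$. In particular,
$\dim T\le8$.
\end{proposition}

The corresponding totally geodesic subspaces $P=\exp_oT$ are the spaces
$\HH^k$, where $k=\dim T$, and $\F\HH^2$. Note that $\R^2$ is a real plane.

The Lie algebra of $N(P)$ is $\{X\in\g k\colon XT\subseteq T\}\oplus T$. Thus
$P$ is an orbit of $N(P)_0$, and $N(\HH^8)_0$ induces all
orientation-preserving isometries of~$\HH^8$. Two distinct points of $M$ lie
in exactly one subspace congruent to $\HH^8$. Hence $N(Y)\subseteq N(\HH^8)$
if $Y\subseteq\HH^8$ has more than one point.

\begin{lemma}\label{lm:normalform}
Let $W=\R\oplus\F\subset V$. The connected group generated by $\Spin(W)$ and
$\Aut_\F$ preserves $\F^2$. It moves every vector orthogonal to $\F^2$ into
$\R j\times\R l$ if $\F=\R$ or $\CC$, and into $\R l\times\{0\}$ if $\F=\Qu$.
\end{lemma}

\begin{proof}
The maps $I_e$ with $e\in W$ preserve $\F^2$, hence so does $\Spin(W)$. Let
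$x,y\in\F^\perp$. Using $\Spin(W)$, we may assume that the $W$-component of
$\mu(x,y)$ is a non-negative multiple of $(1,0)$. Then $|x|\ge|y|$ and
$x\bar y\perp\F$, and the latter means that $x\perp\F y$.

If $\F=\R$ or $\CC$, it follows that $x$ and $y$ are real multiples of the
last two members of a basic triple, whose first member can be taken to be $i$
if $\F=\CC$. An element of $\Aut_\F$ maps this triple to $(i,j,l)$. If
$\F=\Qu$, then $y=0$, since otherwise $\Qu y=\Qu^\perp$ and $x=0$. Now
$\Aut_\Qu$ moves $x$ into $\R l$.
\end{proof}


\section{Polar actions}\label{sec:polar}

Let $H\subseteq\FF$ be closed and connected, with Lie algebra $\g h$, and let
$\nu\subseteq\g p$ be the normal space of the orbit $H\cdot o$. The slice
representation of $H_o$ on $\nu$ has the same cohomogeneity as the action
on~$M$. If the action is polar, then sections are totally geodesic, there is
one through every point, and the tangent space $\g s$ of a section through $o$
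is a section of the slice representation~\cite{PaTe}. In particular,
$H_o\g s=\nu$, and $\nu=\g s\oplus\g h_ov$ for regular $v\in\g s$. The
following criterion is well known, see~\cite[Proposition~2.3]{DDK}; we include
the short proof.

\begin{proposition}\label{prop:criterion}
Let $\g s\subseteq\nu$ be a Lie triple system. Then $\Sigma=\exp_o\g s$ is a
section if and only if $H_o\g s=\nu$ and
\begin{equation}\label{eq:polar}
\langle X_{\g k}u,v\rangle=0\qquad\text{for all }X\in\g h,\ u,v\in\g s.
\end{equation}
\end{proposition}

\begin{proof}
As $\Sigma$ is totally geodesic, the part tangent to $\Sigma$ of the Killing
field induced by $X\in\g h$ is a Killing field of~$\Sigma$. It vanishes
at~$o$, and its covariant derivative there is given by the left-hand side
of~\eqref{eq:polar}. So \eqref{eq:polar} holds if and only if $\Sigma$ is
everywhere perpendicular to the orbits. If $H_o\g s=\nu$, then $\Sigma$ meets
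all orbits, because $\exp_o\nu$ does. The necessity of $H_o\g s=\nu$ was
recalled above.
\end{proof}

In particular, actions of cohomogeneity one are polar. All other examples will
come from the next statement.

\begin{corollary}\label{cor:criterion}
Let $W\subset V$ be a subspace invariant under $X_{\g k}$ for all $X\in\g h$.
Let $e\in W$, $f\in W^\perp$ and $u\in\ell_e$ be unit vectors such that
$\nu=H_o\cdot\spann\{u,I_fu\}$. Then the action of $H$ is polar, of
cohomogeneity two.
\end{corollary}

\begin{proof}
By~\eqref{eq:dmu} we have
$2\langle X_{\g k}u,I_fu\rangle=\langle X_{\g k}e,f\rangle=0$.
\end{proof}

\begin{example}\label{ex:cohone}
The groups $K$, $N(\HH^8)_0$ and $N(\Qu\HH^2)_0$ act with cohomogeneity one,
since their slice representations at $o$ do. For the last group this is
Lemma~\ref{lm:normalform}.
\end{example}

\begin{example}\label{ex:planes}
Let $H=N(\F\HH^2)_0$ with $\F=\R$ or $\CC$. Elements of $K$ which preserve
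$\F^2$ also preserve $W=\spann\mu(\F^2)=\R\oplus\F$. Take $e=(1,0)$,
$f=(0,j\bar l)$ and $u=(j,0)$, so that $I_fu=(0,l)$. By
Lemma~\ref{lm:normalform} and Corollary~\ref{cor:criterion}, the action is
polar, of cohomogeneity two.
\end{example}

\begin{example}\label{ex:real}
Let $H=N(\HH^k)_0$ with $1\le k\le7$, and let $T=T_o\HH^k\subset\ell_e$. Then
$\nu=(\ell_e\ominus T)\oplus\ell_{-e}$, and the identity component of $H_o$ is
the connected subgroup of $K_e$ which covers
$\SO(T)\times\SO(\ell_e\ominus T)$. Fix a unit vector $u\in\ell_e\ominus T$.
The group $H_o$ moves every vector of $\ell_e\ominus T$ into $\R u$, and the
stabilizer of $u$ has identity component
$\Spin(k)\cdot\Spin(7-k)\subseteq\Spin(7)$.

If $k\neq3,4$, this stabilizer is transitive on the unit sphere of $\ell_{-e}$
by Lemma~\ref{lm:spin7}. Corollary~\ref{cor:criterion} with $W=\R e$ then
shows that the action is polar, of cohomogeneity two. If $k=3$ or~$4$, the
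stabilizer is not transitive, so the cohomogeneity is at least three.
\end{example}

\begin{example}\label{ex:horo}
Let $S$ be a horosphere of $\HH^8=\exp_o\ell_e$ through~$o$, with unit normal
$u\in\ell_e$. The group $H=N(S)_0\cong\Spin(7)\ltimes\R^7$ preserves $\HH^8$
and is transitive on~$S$, so $\nu=\R u\oplus\ell_{-e}$. It contains the
stabilizer $\Spin(7)$ of $u$ in $K_e$, which is transitive on the unit sphere
of $\ell_{-e}$. By Corollary~\ref{cor:criterion} with $W=\R e$, the action is
polar, of cohomogeneity two.

Every orbit has finite Hausdorff distance from~$S$, and therefore accumulates
at exactly one point at infinity. Hence no orbit is a point or contains a
complete geodesic. So these orbits are not those of a group with a fixed
point, nor those of $N(Q)_0$ for any totally geodesic~$Q$.
\end{example}

\begin{example}\label{ex:fixed}
Let $H=\Spin(W)\cdot\Spin(W^\perp)$, where $W\subset V$ has dimension $8$, $7$
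or~$6$. These are the last three groups in~\eqref{eq:fixpt}. Choose unit
vectors $e\in W$, $f\in W^\perp$ and $u\in\ell_e$. Using $H$, we can move any
unit vector $z\in\g p$ so that $\mu(z)=\cos2t\;e+\sin2t\;f$ for some~$t$.
By~\eqref{eq:circle}, $z$ and $\cos t\;u+\sin t\;I_fu$ then lie in the same
Cayley line. The group $\Spin(W\ominus e)\subset H$ fixes $e$ and $f$, and by
Lemma~\ref{lm:spin7} it is transitive on the unit sphere of that line. So the
action is polar by Corollary~\ref{cor:criterion}.
\end{example}

Together with the trivial case $Q=M$, these examples prove the converse part
of Theorem~\ref{th:main}. The cases (i)--(iii) exclude each other, because the
orbits are bounded only in case~(i), and a totally geodesic orbit exists in
case~(ii) but not in case~(iii).


\section{Classification of the actions}\label{sec:class}

Let $H$ and $P$ be as in Theorem~\ref{th:main}. We take $o\in P$ and denote by
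$\g s$ the tangent space of a section through~$o$. As the action is neither
transitive nor trivial, $\g s$ is a non-zero proper Lie triple system.

\subsection{The sections}

The second assertion of the next lemma rests on the absence of totally
geodesic hypersurfaces, as does~\cite[Lemma~6.6]{k18}. The same reasoning also
controls sections tangent to a Cayley line.

\begin{lemma}\label{lm:walls}
If $\dim\g s\ge2$ and $\g s$ lies in a Cayley line~$\ell$, then
$\nu\subseteq\ell$. If $\g s$ is conjugate to $\CC^2$ or $\Qu^2$, then
$\nu=\g s$.
\end{lemma}

\begin{proof}
Choose $v\in\g s$ with $\g h_ov=\nu\ominus\g s$. We use the familiar fact that
the shape operators of the orbit $H_ov$ commute. Indeed, for $X,Y\in\g h_o$
and $\xi,\eta\in\g s$, equation~\eqref{eq:polar} gives
$X\xi\in\nu\ominus\g s$ and, when applied to $[X,Y]$,
\[
\langle X\xi,Y\eta\rangle=\langle Y\xi,X\eta\rangle .
\]
For $\eta=v$ this shows that $A_\xi(Xv)=X\xi$ is a well-defined symmetric
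endomorphism of $\g h_ov$. For general $\eta$ it shows that $A_\xi$ and
$A_\eta$ commute. Hence $\g h_ov$ is spanned by common eigenvectors $Xv\ne0$.
For each of them we have $X\g s=\R Xv$, so $\g s\cap\ker X$ is a hyperplane
of~$\g s$.

In the first case, $X$ therefore annihilates a non-zero vector of~$\ell$. So
it preserves $\ell$, and $Xv\in\ell$. In the second case we may assume
$\g s=\F^2$. Since $X$ acts as a derivation, $\g s\cap\ker X$ would be a Lie
triple system of dimension $3$ or~$7$. It would meet both $\F\times\{0\}$ and
$\{0\}\times\F$ non-trivially, and so lie in no Cayley line. This contradicts
Proposition~\ref{prop:wolf}. Hence there are no eigenvectors, and
$\g h_ov=0$.
\end{proof}

A group of isometries of a simply connected complete manifold of curvature at
most $-\kappa<0$ contains a hyperbolic element as soon as its limit set has
more than one point; see~\cite[\S3.1]{gromov}
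or~\cite[Proposition~3.1]{CCMT}. Such an element translates a geodesic
non-trivially. This applies in particular to transitive groups. It lets us
replace the calculation in~\cite[\S7.1.1]{k18} by an argument which covers
$\Qu\HH^2$ as well as $\HH^8$.

\begin{lemma}\label{lm:eight}
If $P$ is an orbit of dimension eight, then $\dim\g s=1$.
\end{lemma}

\begin{proof}
Choose $g\in H$ which translates a geodesic of~$P$ non-trivially, and put $o$
on this geodesic. Then $g=\exp(a)k$, where $0\ne a\in T_oP$, $k\in K$ and
$ka=a$. The map $\Ad_g=\exp(\ad_a)\Ad_k$ is the product of a symmetric map and
an orthogonal map which commute, so it is normal. Its invariant subspace
$\g h$ is therefore also invariant under its transpose, hence under
$\Ad_g^t\Ad_g=\exp(2\ad_a)$, and hence under the symmetric map~$\ad_a$.

Given $x\in T_oP$, choose $X\in\g h$ with $X_{\g p}=x$. Then $[a,X]\in\g h$
has $\g k$-component $[a,x]$. By~\eqref{eq:polar} and~\eqref{eq:inv} we get
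$0=\langle[a,x],[u,v]\rangle=-\langle[[u,v],a],x\rangle$ for $u,v\in\g s$.
Thus
\begin{equation}\label{eq:perp}
[[u,v],a]\perp T_oP\qquad\text{for all }u,v\in\g s.
\end{equation}
Rescale $a$ to unit length, and suppose that $\dim\g s\ge2$.

If $T_oP=\ell_e$, then $\g s\subseteq\ell_{-e}$ contains vectors $u=I_fa$ and
$v=I_{f'}a$ with $f,f'\in e^\perp$ orthonormal. By~\eqref{eq:br2}, $[[u,v],a]$
is a non-zero vector of $\ell_e$. This contradicts~\eqref{eq:perp}.

Otherwise we may assume $T_oP=\Qu^2$. Then $\nu=(\Qu^\perp)^2$ lies in no
Cayley line, and by Lemma~\ref{lm:walls} neither does~$\g s$. So $\g s$
contains a real plane $\spann\{u,v\}$, by Proposition~\ref{prop:wolf}.
By~\eqref{eq:br1}, $[u,v]$ acts invertibly on~$\g p$. The element
$\sigma\in\mathrm{G}_2$ which is $1$ on $\Qu$ and $-1$ on $\Qu^\perp$ changes
the signs of $u$ and~$v$. Hence $[u,v]$ commutes with $\sigma$ and preserves
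its fixed space $T_oP$. Again $[[u,v],a]$ is a non-zero vector of $T_oP$,
contradicting~\eqref{eq:perp}.
\end{proof}

\begin{proposition}\label{prop:sections}
Either $\dim\g s=1$, or $\g s$ is a real plane.
\end{proposition}

\begin{proof}
If the orbit $H\cdot o\subseteq P$ has dimension eight, it equals $P$, and
Lemma~\ref{lm:eight} applies. Otherwise $\dim\nu\ge9$, and
Lemma~\ref{lm:walls} excludes all other possibilities in
Proposition~\ref{prop:wolf}.
\end{proof}

Next we use the reducibility of the slice representation, as
in~\cite[\S7.4.2]{k18}.

\begin{lemma}\label{lm:nontrans}
Suppose that $H$ is not transitive on~$P$. Then $P$ is congruent to $\HH^8$,
the action on $P$ has cohomogeneity one, and the $H$-orbits in $M$ are the
sets
\begin{equation}\label{eq:orbits}
\{\exp_pv\colon p\in O,\ v\perp T_pP,\ |v|=r\},
\end{equation}
where $O$ is an $H$-orbit in $P$ and $r\ge0$.
\end{lemma}

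\begin{proof}
Let $o$ be any point of~$P$. Then $\nu$ is the sum of the non-zero
$H_o$-invariant subspaces $\nu\cap T_oP$ and $(T_oP)^\perp$. Since
$H_o\g s=\nu$, the space $\g s$ contains unit vectors $u\in T_oP$ and
$v\perp T_oP$. By Proposition~\ref{prop:sections}, it is a real plane spanned
by $u$ and~$v$. Thus $v$ is orthogonal to the Cayley line $\ell$ through~$u$.

Let $v'\perp T_oP$ be any unit vector. Some $h\in H_o$ moves $u+v'$ into
$\g s$, and then $hu=\pm u$ and $hv'=\pm v$. As $h$ preserves $\ell$, we get
$v'\perp\ell$. Therefore $\ell\subseteq T_oP$, and equality holds because
$\dim P\le8$. Moreover, the compact group $H_o$ has at most two orbits on the
connected unit sphere of $(T_oP)^\perp$, so it is transitive there. The normal
exponential map of $P$ is an equivariant diffeomorphism onto~$M$, so the
orbits are the sets~\eqref{eq:orbits}. The cohomogeneity on $P$ is then
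$\dim\g s-1=1$.
\end{proof}

This proves the assertion about transitivity in Theorem~\ref{th:main}. For the
rest of the proof, let $Q\subseteq P$ be an $H$-invariant totally geodesic
subspace of least dimension. The results above apply to $Q$ in place of~$P$.
There are three cases.

\subsection{Actions with a totally geodesic orbit of positive dimension}

Suppose that $H$ is transitive on $Q$ and $\dim Q>0$. We have
$H\subseteq L=N(Q)_0$, so the cohomogeneities satisfy $1\le c_L\le c_H$. If
$\dim Q=8$, then $c_H=1$ by Lemma~\ref{lm:eight}. If $\dim Q<8$, then
$c_H\le2$ by Proposition~\ref{prop:sections}, whereas $c_L\ge2$ by
Examples~\ref{ex:planes} and~\ref{ex:real}, with strict inequality for $\HH^3$
and $\HH^4$. So $Q$ is neither of these two spaces, and $c_H=c_L$ in all
cases.

It follows that the orbits agree. Indeed, if $y$ is principal for both
actions, then $H\cdot y$ is open and closed in the connected manifold
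$L\cdot y$, so $H\cdot y=L\cdot y$. For $x\in M$ and $g\in L$ this gives
$d(gx,H\cdot x)\le2d(x,y)$. Such points $y$ are dense and $H\cdot x$ is
closed, so $gx\in H\cdot x$. We are in case~(ii).

\subsection{Actions with a horosphere as an orbit}

Suppose that $H$ is not transitive on~$Q$. By Lemma~\ref{lm:nontrans}, $Q=P$
is congruent to $\HH^8$, and some orbit $S$ is a hypersurface of~$P$.
Cartan~\cite{cartan} showed that a connected complete hypersurface with
constant principal curvatures in real hyperbolic space is one of the
following: a horosphere, a totally geodesic hypersurface or one of its
parallel hypersurfaces, or a tube around a totally geodesic subspace of
codimension at least two, possibly a point.

Unless $S$ is a horosphere, it determines the totally geodesic subspace in
this description. That subspace is then $H$-invariant, contrary to the choice
of~$Q$. Hence $S$ is a horosphere, and the orbits in $P$ of both $H$ and
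$N(S)_0$ are the horospheres parallel to~$S$. By Example~\ref{ex:horo},
Lemma~\ref{lm:nontrans} applies to both groups, so they have the same orbits
in~$M$. We are in case~(iii).

\subsection{Actions with a fixed point}

Finally, let $Q=\{o\}$, so that $H\subseteq K$ and $\nu=\g p$. If
$\dim\g s=1$, then $H$ is transitive on the unit sphere of $\g p$. By
equivariance of $\mu$ it is transitive on $\eS^8\subset V$, and so
$H=\Spin(9)$.

Otherwise $\g s$ is a real plane. Choose a regular unit vector $u\in\g s$ and
write $\g s=\spann\{u,I_fu\}$, where $e=\mu(u)$ and $f$ are orthonormal. Then
\[
\g hu=\g s^\perp=(\ell_e\ominus u)\oplus(\ell_{-e}\ominus I_fu).
\]
By~\eqref{eq:dmu}, the $\ell_{-e}$-component of $Xu$ is $\frac12I_{Xe}u$.
Writing $\g h_e=\{X\in\g h\colon Xe=0\}$, we conclude that
\[
\g he=\{e,f\}^\perp\qquad\text{and}\qquad\g h_eu=\ell_e\ominus u .
\]
The first equation shows that the identity component of $H_e$ fixes~$f$. The
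second shows that it is transitive on the unit sphere of~$\ell_e$. By
Lemma~\ref{lm:spin7}, $\g h$ contains $\so(W_0)$ for some five-dimensional
subspace $W_0\perp e$.

Let $W\supseteq W_0$ be a maximal subspace with $\so(W)\subseteq\g h$, and put
$m=\dim W$. The isotypic components of the $\so(W)$-module $\so(V)$ are
$\so(W)$, $W\wedge W^\perp$ and $\so(W^\perp)$. As $W$ is absolutely
irreducible, it follows that
\[
\g h=\so(W)\oplus(W\wedge U)\oplus\g h'
\]
for a subspace $U\subseteq W^\perp$ and a subalgebra
$\g h'\subseteq\so(W^\perp)$. For $w\in U$ we have
$\so(W+\R w)\subseteq\g h$, so $U=0$ by maximality.

We now use $\dim\g he=7$. This excludes $m=9$. It also excludes $m=5$, because
then $e$, and with it $\g he$, would lie in the four-dimensional space
$W^\perp$. So $m\in\{6,7,8\}$. Since $\dim\so(W)e\le m-1$, we have
$\dim\g h'\ge8-m$. As $\so(3)$ has no two-dimensional subalgebra, this forces
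$\g h'=\so(W^\perp)$ in all three cases. Thus
$H=\Spin(W)\cdot\Spin(W^\perp)$, and we are in case~(i). This completes the
proof of Theorem~\ref{th:main}.\qed


\section{Concluding remarks}\label{sec:concl}

The absence of $\HH^3$ and $\HH^4$ from case~(ii) and the absence of
$\Spin(5)\cdot\Spin(4)$ from case~(i) have the same cause: the group
$\Spin(3)\cdot\Spin(4)$ is not transitive on~$\eS^7$.

We have not treated polar actions which preserve no proper totally geodesic
subspace. Actions of cohomogeneity one on $M$ were classified by Berndt and
Tamaru~\cite{BT07}, and polar actions without singular orbits by
D\'{\i}az-Ramos and Lorenzo-Naveiro~\cite{DL26}. The proof of
Lemma~\ref{lm:walls} does not use the subspace~$P$, so the lemma is also
available for the remaining cases.


\end{document}
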